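# Real algebro-geometric solutions of the modified Camassa–Holm hierarchy with linear dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the algebro-geometric solutions of the modified Camassa–Holm (MCH) hierarchy with an arbitrary nonnegative linear dispersion coefficient. For every flow and every nonsingular spectral curve, we give closed theta function formulas for the solution and for the space variable, with denominators that never vanish. We find all real isospectral tori on which the solutions are smooth and bounded, including those with non-real branch points, and compute the exact range of the momentum on each. Regularity is decided by one inequality between the branch points. For the MCH equation itself, this inequality is necessary and sufficient in genus one and two. In higher genus it is necessary outside countably many families of curves of codimension two, and we prove that exceptions occur in every genus at least three.

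## 1 Introduction

Algebro-geometric solutions are the multiphase waves of an integrable equation. The polynomial recursion method [7] expresses them by theta functions for a whole hierarchy at once, but it does not say which of them are real, smooth and bounded. For the Camassa–Holm hierarchy and its two-component extension, that question was treated in [8], [3] through self-adjoint spectral theory.

We consider the MCH equation with linear dispersion,
$$m_t+\big((u^2-u_x^2)m\big)_x+2\epsilon u_x=0,\qquad m=u-u_{xx},\qquad \epsilon\ge0, \tag{1.1}$$
which goes back to Fokas [5], Fuchssteiner [6], Olver and Rosenau [16] and Qiao [17].

For $\epsilon=0$, Hou, Fan and Qiao [10] gave theta function representations of complex solutions of the hierarchy. These are local, assume that an auxiliary divisor stays nonspecial, and come with a constraint that determines $x$. For $\epsilon>0$, Fan, Li and Yang [4] constructed solutions of (1.1) by a Riemann–Hilbert problem. Their branch points are real in the variable $z$ used below, and their solutions are real and nonsingular as functions of a reciprocal variable. The passage from that variable to $x$ can fold, as Matsuno's multisolitons show [12], [13]. To our knowledge it was not known which multiphase solutions are smooth in $x$.

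This paper treats all $\epsilon\ge0$ and all flows together. Let the spectral curve be $y^2=\prod_{j=0}^{2n}(1-z/E_j)$, and put $\lambda_j=\epsilon^{-1/2}\arcsin\sqrt{\epsilon E_j}$, or $\lambda_j=\sqrt{E_j}$ if $\epsilon=0$. The results are as follows.

1. On every real isospectral torus, $u$ and $x$ are given globally by theta functions of genus $n$, with no assumption on the divisor (Theorem 4.1).
2. Curves with a negative branch point carry no regular torus. For the other curves we list the tori. Each torus determines positive numbers $d_j$, equal to $\lambda_{2j}-\lambda_{2j-1}$ or to $\pi/\sqrt\epsilon-\lambda_{2j}-\lambda_{2j-1}$. It is regular exactly when
$$D:=d_1+\dots+d_n<\lambda_0, \tag{1.2}$$
and the range of $m$ is then explicit (Theorem 4.3).
3. For a single solution of (1.1), condition (1.2) is necessary if $n\le2$. For $n\ge3$ it is necessary outside a set of curves of codimension two, and this exceptional set cannot be removed (Theorems 6.1 and 6.2).

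Several ideas come from earlier work. The commuting flows are a variant of Mumford's [15]. Formula (4.3) is the finite-genus counterpart of Matsuno's tau function formula [13]. Sharp amplitude bounds for finite-gap solutions of the nonlinear Schrödinger, modified KdV and sine-Gordon equations are due to Bertola and Tovbis [2] and Wright [18]–[20]. From Wright we take the idea of factoring the spectral polynomial at a critical point. Lemma 5.2 is a variation of the curve of the kind used in [11], [9].

In Section 2 we derive the hierarchy and its curve. Section 3 treats the commuting flows, the meromorphic function and the Dubrovin-type equations. Section 4 contains the theta function representation and the classification of tori. In Sections 5 and 6 we pass to a single time-dependent flow. Singular curves and $\epsilon<0$ are not considered.

## 2 The MCH hierarchy

Put $\eta=i\sqrt\epsilon$, $q=q(z)=1-\epsilon z$ and
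$$\mathsf I=\begin{pmatrix}1&\eta z\\ \eta&-1\end{pmatrix},\qquad \mathsf J=\begin{pmatrix}0&z\\-1&0\end{pmatrix},\qquad \mathsf K=\mathsf I\mathsf J=\begin{pmatrix}-\eta z&z\\1&\eta z\end{pmatrix}.$$
These matrices anticommute, their squares are $q$, $-z$ and $zq$, and
$$[\mathsf I,\mathsf J]=2\mathsf K,\qquad[\mathsf I,\mathsf K]=2q\mathsf J,\qquad[\mathsf J,\mathsf K]=2z\mathsf I. \tag{2.1}$$
The spectral problem is $\psi_x=U\psi$ with $U=\frac12(\mathsf I+m\mathsf J)$. Consider the recursion
$$\begin{gathered}\tilde A_0=1,\qquad \tilde B_0=u,\qquad \tilde C_{-1}=0,\\ \tilde A_{l+1,x}=m\tilde C_l,\qquad \tilde B_{l,x}=\tilde C_l-\epsilon\tilde C_{l-1},\qquad \tilde C_{l,x}=\tilde B_l-m\tilde A_l,\end{gathered} \tag{2.2}$$
and set
$$\widetilde V_r=\tfrac12\sum_{l=0}^{r-1}z^{l-r}(\tilde A_l\mathsf I+\tilde B_l\mathsf J+\tilde C_l\mathsf K)+\tilde A_rU .$$
By (2.1), the zero-curvature equation $U_t-\widetilde V_{r,x}+[U,\widetilde V_r]=0$ becomes the $r$th MCH equation
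$$m_t=(m\tilde A_r)_x+\epsilon\tilde C_{r-1}. \tag{2.3}$$
If $u$ solves (2.3) with $r=1$ and $\tilde A_1=\frac12(u^2-u_x^2)$, then $u(x,-2t)$ solves (1.1). We identify these two equations.

Let $\mathcal P_n$ be the space of matrices $V=A\mathsf I+B\mathsf J+C\mathsf K$, where $A,B,C$ are real polynomials in $z$ with
$$\deg A\le n,\qquad\deg B\le n,\qquad\deg C\le n-1,\qquad A(0)=1 .$$
We write $A_l,B_l,C_l$ for the coefficients of $z^l$. The $n$th stationary equation $V_x=[U,V]$ reads
$$A_x=zmC,\qquad B_x=qC,\qquad C_x=B-mA. \tag{2.4}$$
It implies that $u=B_0$ satisfies $u_x=C_0$ and $u-u_{xx}=m$, and that $B_n=mA_n$. The polynomial
$$R(z)=-\det V=q\,(A^2+zC^2)-zB^2 \tag{2.5}$$
does not depend on $x$. It has $R(0)=1$, and its coefficient of $z^{2n+1}$ is $-\rho^2$, where $\rho=(B_n^2+\epsilon A_n^2)^{1/2}$.

**Hypothesis 2.1.** *Let $n\ge1$, and let $R(z)=\prod_{j=0}^{2n}(1-z/E_j)$ be a real polynomial with distinct zeros.*

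We assume this throughout. Let $\mathcal M_R$ be the set of $V\in\mathcal P_n$ satisfying (2.5), and let $\mathcal K$ be the curve $y^2=R(z)$. It has genus $n$ and one point $P_\infty$ at infinity. Since $R$ has simple zeros, $V(z)$ never vanishes, and $A,B,C$ have no common zero. For a solution of (2.4),
$$(\epsilon+m^2)A_n^2=\rho^2>0. \tag{2.6}$$

Fix real integration constants $\gamma_0,\dots,\gamma_r$ with $\gamma_r=1$, and put $\gamma_k=0$ for $k>r$. If $V$ solves (2.4), the coefficients of $(\sum_k\gamma_kz^{r-k})(A,B,C)$ solve (2.2). We use them to define $\widetilde V_r$.

**Definition 2.2.** *An algebro-geometric solution of the $r$th flow is a smooth pair $m(x,t)\in\mathbb R$, $V(x,t)\in\mathcal M_R$ such that*
$$V_x=[U,V],\qquad V_t=[\widetilde V_r,V]. \tag{2.7}$$
*It is called bounded if it is defined on $\mathbb R^2$ and both $m$ and the coefficients of $V$ are bounded.*

By (2.5), $2A_1=u^2-u_x^2+\epsilon+R'(0)$. So (1.1) corresponds to $r=1$ and $\gamma_0=-\frac12(\epsilon+R'(0))$.

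**Remark 2.3.** For $\epsilon=0$ this is the hierarchy of [10], with $z=\lambda^{-2}$ in the notation of that paper. The polynomials $G_n,F_n,H_n$ there are $\lambda^{2n}$ times $-A$, $C-B$, $C+B$. Our curve differs from the curve (2.21) in the arXiv version of [10]. It is the one on which the product $\lambda y$ used there is single valued. No formula of [10] is used below.

## 3 The stationary MCH formalism

Put $V^w=A(w)\mathsf I+B(w)\mathsf J+C(w)\mathsf K$, where the three matrices are still evaluated at $z$. Define vector fields $X(w)=\sum_{k=1}^nw^{k-1}X_k$ on $\mathcal P_n$ by
$$X(w)V=\frac{[V^w,V]}{2(z-w)}. \tag{3.1}$$
By (2.1), this means
$$\begin{aligned}X(w)A(z)&=z\,\frac{B(w)C(z)-C(w)B(z)}{z-w},\\ X(w)B(z)&=q(z)\,\frac{A(w)C(z)-C(w)A(z)}{z-w},\\ X(w)C(z)&=\frac{A(w)B(z)-B(w)A(z)}{z-w}.\end{aligned} \tag{3.2}$$
The subscripts $+$ and $-$ will denote the polynomial and polar parts in $z$ of the coefficients of $\mathsf I,\mathsf J,\mathsf K$.

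**Lemma 3.1.** *The fields $X_k$ commute and preserve $R$. Moreover $X_kA_l=X_lA_k$ for $1\le k,l\le n$, and*
$$X_kV=-\tfrac12[(z^{-k}V)_+,V]=\tfrac12[(z^{-k}V)_-,V], \tag{3.3}$$
$$X(w)A_n=-C(w)B_n,\qquad X(w)B_n=\epsilon\,C(w)A_n. \tag{3.4}$$

**Proof.** The Lax form (3.1) preserves $\det V$. Formula (3.3) follows from $(V-V^w)/(z-w)=\sum_kw^{k-1}(z^{-k}V)_+$. The leading coefficients in (3.2) give (3.4). The three quotients in (3.2) are symmetric in $z$ and $w$, which gives $X_kA_l=X_lA_k$.

Let $M_v=V^v/(2(z-v))$, and let $\delta_1,\delta_2,\delta_3$ be the numerators of the three quotients at $z=v$. Then
$$[M_v,M_w]=-\frac{z\delta_1\mathsf I+q\delta_2\mathsf J+\delta_3\mathsf K}{2(z-v)(z-w)} .$$
Every polynomial $f$ of degree at most one satisfies
$$\frac1{v-w}\Big(\frac{f(v)}{z-v}-\frac{f(w)}{z-w}\Big)=\frac{f(z)}{(z-v)(z-w)} .$$
Taking $f=z,q,1$ in (3.2), we get $X(w)M_v-X(v)M_w+[M_v,M_w]=0$. Hence $X(v)$ and $X(w)$ commute. $\square$

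**Lemma 3.2.** *If $\mathcal M_R$ is nonempty, it is a manifold of dimension $n$, and $X_1,\dots,X_n$ are independent at each of its points. If $\epsilon>0$, it is compact.*

**Proof.** Put $b=B(1/\epsilon)$ if $\epsilon>0$, and $b=B_n$ if $\epsilon=0$. The polynomial $R$ determines $b^2$. The hyperplane $b=\text{const}$ in $\mathcal P_n$ has dimension $3n$, and (2.5) maps it into an affine space of dimension $2n$.

Tangent vectors of the hyperplane have the form $(z\alpha_1,q\alpha_2,\alpha_3)$ with $\deg\alpha_i\le n-1$. They change $R$ by $2zq(A\alpha_1-B\alpha_2+C\alpha_3)$. One of $A,B$ has degree $n$, and it is coprime to a suitable combination of the other two polynomials. So $A\alpha_1-B\alpha_2+C\alpha_3$ can be any polynomial of degree at most $2n-1$. The map is therefore a submersion along $\mathcal M_R$.

Suppose that $\sum c_kX_k$ vanishes at $V$. By (3.3) and (2.1), the coefficient triple of $\sum c_k(z^{-k}V)_+$ is a rational multiple of $(A,B,C)$. The multiplier is a polynomial, because $A,B,C$ have no common zero. It is zero, because the triple has degree less than $n$. As $(A_n,B_n)\ne0$, it follows successively that $c_1=\dots=c_n=0$.

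Finally, for $z>1/\epsilon$ we have $-R=|q|(A^2+zC^2)+zB^2$, which bounds $A,B,C$. $\square$

Every compact component $\mathcal T$ of $\mathcal M_R$ is thus a torus $\mathbb R^n/\Gamma$ [1, §49]. Given $V^0\in\mathcal T$, let $V(\underline s)$ be its image under the flows of $X_1,\dots,X_n$ for times $s_1,\dots,s_n$. By Lemma 3.1 there is a function $\hat x$ on $\mathbb R^n$ with
$$d\hat x=-\sum_{k=1}^nA_k\,ds_k,\qquad\hat x(0)=0. \tag{3.5}$$

We now pass to the curve. Write
$$V=\begin{pmatrix}G&zH\\F&-G\end{pmatrix},\qquad G=A-\eta zC,\quad F=\eta A-B+C,\quad H=\eta A+B+C .$$
Then $G^2+zFH=R$, and the leading coefficients satisfy $F_nH_n=-\rho^2\neq0$. Define the meromorphic function
$$\phi(P)=\frac{y+G}{F}=\frac{zH}{y-G},\qquad P=(z,y)\in\mathcal K. \tag{3.6}$$
Let $P^*=(z,-y)$ and $P_0=(0,-1)$. If $\epsilon>0$, let $P_1=(1/\epsilon,-B(1/\epsilon)/\eta)$. This point is constant on $\mathcal T$. Let $\mu_j$ and $\nu_j$ be the zeros of $F$ and $H$, and put
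$$\hat\mu_j=(\mu_j,G(\mu_j)),\qquad\hat\nu_j=(\nu_j,-G(\nu_j)),\qquad\mathcal D=\sum_{j=1}^n\hat\mu_j,\qquad\mathcal D'=\sum_{j=1}^n\hat\nu_j .$$

**Lemma 3.3.** *The zero divisor of $\phi$ is $P_0+\mathcal D'$, and its pole divisor is $P_\infty+\mathcal D$. Both $\mathcal D$ and $\mathcal D'$ are nonspecial. If $\epsilon>0$, then $\phi(P_1)=1/\eta$.*

**Proof.** At a zero of $F$ or $zH$ where $G\neq0$, the orders are read off from the two expressions in (3.6). If $G$ also vanishes there, the point is a simple zero of $zFH$ and a branch point, so $\phi$ has a simple pole or zero. At infinity $\phi\sim y/(F_nz^n)$.

The divisors $\mathcal D,\mathcal D'$ lie in the affine part and contain no pair $P+P^*$. Hence they are nonspecial [15, Ch. IIIa].

The vector $(\phi(P),1)^T$ spans the eigenspace of $V(z)\neq0$ for the eigenvalue $y$. At $z=1/\epsilon$, the vector $(1/\eta,1)^T$ is annihilated by $\mathsf I$ and $\mathsf K$, and $\mathsf J$ multiplies it by $-1/\eta$. This gives $\phi(P_1)=1/\eta$. $\square$

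**Lemma 3.4.** *If the $\mu_j$ are distinct, they satisfy the Dubrovin-type equations*
$$X(w)\mu_j=y(\hat\mu_j)\prod_{l\ne j}\frac{w-\mu_l}{\mu_j-\mu_l}. \tag{3.7}$$
*If moreover $R(\mu_j)\neq0$ for all $j$, then for every polynomial $h$ of degree less than $n$,*
$$\sum_j\frac{h(\mu_j)}{y(\hat\mu_j)}X(w)\mu_j=h(w). \tag{3.8}$$

**Proof.** The lower left entry of (3.1) is
$$X(w)F(z)=\frac{F(w)G(z)-(A(w)-\eta zC(w))F(z)}{z-w}.$$
Setting $z=\mu_j$ gives (3.7). Then (3.8) is Lagrange's interpolation formula. $\square$

## 4 Algebro-geometric solutions of the stationary MCH hierarchy

Fix a canonical homology basis of $\mathcal K$. Let
$$\underline\omega=\sum_{k=1}^n\underline c_k\frac{z^{k-1}dz}{y},\qquad \omega_0=\Big(\frac{y-1}{2z}+\sum_{k=1}^np_kz^{k-1}\Big)\frac{dz}{y}$$
be the vector of normalized holomorphic differentials and the normalized differential of the third kind with residues $1$ at $P_0$ and $-1$ at $P_\infty$. Put $\mathcal A(P)=\int_{P_\infty}^P\underline\omega$. Let $e(P)$ be $\exp\int^P\omega_0$, normalized by $e\sim y/z^n$ at $P_\infty$. Both are always computed along the same path.

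Let $\underline a=\mathcal A(P_0)$, along a path that does not cross the basis cycles. We reach $P_0^*$ along the image of that path, so $\mathcal A(P_0^*)=-\underline a$. Define
$$\underline b=\mathcal A(P_1),\quad k_0=\eta\,e(P_1)\quad(\epsilon>0),\qquad\qquad\underline b=0,\quad k_0=-B_n\quad(\epsilon=0).$$
Put $\underline z=\mathcal A(\mathcal D)+\underline\Xi$, where $\underline\Xi$ is the vector of Riemann constants. We use three classical facts about the theta function $\theta$ of $\mathcal K$ and a nonspecial divisor $\mathcal D$ [7, Appendices A and F].

- The zero divisor of $P\mapsto\theta(\underline z-\mathcal A(P))$ is $\mathcal D$.
- The function $e(P)\,\theta(\underline z-\underline a-\mathcal A(P))/\theta(\underline z-\mathcal A(P))$ is single valued.
- If $\mathcal D$ varies and avoids $P_0,P_\infty$, then $d\log\big(\theta(\underline z-\underline a)/\theta(\underline z)\big)=\sum_j\omega_0(\hat\mu_j)$.

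**Theorem 4.1.** *Let $V^0$ belong to a compact component of $\mathcal M_R$. Along $V(\underline s)$,*
$$\underline z(\underline s)=\underline z(0)+\sum_ks_k\underline c_k. \tag{4.1}$$
*Put $\tau_{jl}=\theta(\underline z-j\underline a-l\underline b)$. Then $\tau_{00},\tau_{10},\tau_{01},\tau_{11}$ have no zeros on $\mathbb R^n$, and*
$$u=-\frac{e'(P_0)}{k_0}\,\frac{\tau_{20}\tau_{01}}{\tau_{10}\tau_{11}}-\frac{k_0}{e(P_0^*)}\,\frac{\tau_{-1,0}\,\tau_{11}}{\tau_{00}\tau_{01}}, \tag{4.2}$$
$$\hat x=2\sum_kp_ks_k+\log\frac{\tau_{00}\tau_{01}}{\tau_{10}\tau_{11}}+\mathrm{const}, \tag{4.3}$$
$$F_n=k_0\frac{\tau_{00}\tau_{11}}{\tau_{10}\tau_{01}},\qquad m=\frac{B_n}{A_n}=\frac{F_n+\rho^2/F_n}{2\,\partial_{s_n}\hat x}. \tag{4.4}$$
*Here $u=B_0$ and $e'=de/dz$. The formula for $m$ holds where $A_n\neq0$.*

**Proof.** By Lemma 3.3, neither $\mathcal D$ nor $\mathcal D'$ contains $P_\infty$ or $P_1$. By Abel's theorem, $\mathcal A(\mathcal D')\equiv\mathcal A(\mathcal D)-\underline a$. So the four theta values are nonzero, and
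$$\phi(P)=c\,e(P)\frac{\theta(\underline z-\underline a-\mathcal A(P))}{\theta(\underline z-\mathcal A(P))}$$
with $c$ independent of $P$.

The behaviour at $P_\infty$ gives $1/F_n=c\,\tau_{10}/\tau_{00}$. We also have $c=\tau_{01}/(k_0\tau_{11})$. For $\epsilon>0$ this follows from $\phi(P_1)=1/\eta$, and for $\epsilon=0$ from $F_n=-B_n$. This proves the first formula in (4.4). The second follows from $2B_n=H_n-F_n$ and (3.5).

By (3.6), $F(0)=2/\phi(P_0^*)$ and $H(0)=-2\phi'(P_0)$. Since $2u=H(0)-F(0)$, we obtain (4.2).

Suppose next that the $\mu_j$ are distinct and are not zeros of $zR$. Apply (3.8) to $h=z^{k-1}$ and to $h=(G-1)/(2z)$, which is a polynomial because $G(0)=1$. This gives
$$X_k\underline z=\underline c_k,\qquad X(w)\log\frac{\tau_{10}}{\tau_{00}}=\frac{G(w)-1}{2w}+\sum_kp_kw^{k-1}. \tag{4.5}$$
The calculation is equally valid for complex $A,B,C$. Both sides of (4.5) are locally holomorphic on the set of complex triples for which $R$ has $2n+1$ distinct zeros. The extra condition on the $\mu_j$ holds on a dense subset of that set. So (4.5) holds everywhere, and (4.1) follows.

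Finally, (3.4) gives $X(w)\log F_n=\eta C(w)$, and (3.5) gives $X(w)\hat x=-(A(w)-1)/w$. With $G=A-\eta zC$, the second identity in (4.5) becomes
$$X(w)\Big(\hat x+2\log\frac{\tau_{10}}{\tau_{00}}+\log F_n\Big)=2\sum_kp_kw^{k-1}.$$
This is (4.3). $\square$

The same proof gives (4.1)–(4.4) locally for complex data.

We turn to the range of $m$. Put
$$S(\lambda)=\frac{\sin\sqrt\epsilon\lambda}{\sqrt\epsilon},\qquad Q(\lambda)=\cos\sqrt\epsilon\lambda,\qquad\Lambda=\frac\pi{\sqrt\epsilon}.$$
For $\epsilon=0$ we read $S=\lambda$, $Q=1$ and $\Lambda=1/\epsilon=\infty$.

Call $R$ *admissible* if all its real zeros lie in $(0,1/\epsilon]$ and, when $\epsilon=0$, all its zeros are real. Label the zeros so that
$$0<E_0<\dots<E_{2n_0}\le1/\epsilon,\qquad E_{2j}=\overline{E_{2j-1}}\notin\mathbb R\quad(n_0<j\le n).$$
Define $\lambda_j$ by $S(\lambda_j)^2=E_j$ and $0<\operatorname{Re}\lambda_j\le\Lambda/2$.

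The *bands* are $\Sigma_j=[E_{2j},E_{2j+1}]$ for $j<n_0$, together with $\Sigma_{n_0}=[E_{2n_0},1/\epsilon]$, which is a half-line if $\epsilon=0$. On the bands,
$$zB^2=q(A^2+zC^2)+|R|. \tag{4.6}$$
Since $A,B,C$ have no common zero, $B$ has a fixed sign $\sigma_j$ on $\Sigma_j$, and this sign is locally constant on $\mathcal M_R$. The only exception occurs when $E_{2n_0}=1/\epsilon$, and then we omit $\sigma_{n_0}$.

Let $\mathcal T_\sigma$ be the part of $\mathcal M_R$ with sign vector $\sigma$. For $\epsilon>0$ every $\sigma$ is called admissible. For $\epsilon=0$ only the two alternating vectors are.

**Lemma 4.2.** *Let $\epsilon=0$.*

(i) *If $R$ and $\sigma$ are admissible, then $\mathcal T_\sigma$ is compact.*

(ii) *If $V(x)\in\mathcal M_R$ solves (2.4) on $\mathbb R$ and has bounded coefficients, then $R$ and the sign vector of $V$ are admissible.*

**Proof.** (i) The polynomial $B$ has a zero in each of the $n$ gaps, and $B_n=\pm\rho$. So $B$ is bounded, and (4.6) bounds $A$ and $C$.

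(ii) By (2.6), $|m|\ge c>0$. After changing the signs of $m,B,C$ we may assume $m\ge c$. Let $z=\lambda^2$ with $\operatorname{Im}\lambda>0$. Conjugation by $\operatorname{diag}(1,\lambda)$ turns $U$ and $V$ into
$$\hat U=\frac12\begin{pmatrix}1&\lambda m\\-\lambda m&-1\end{pmatrix},\qquad\hat V=\begin{pmatrix}A&\lambda H\\\lambda F&-A\end{pmatrix}.$$
By factoring a binary quadratic form, write
$$\hat V=(\psi\chi^T+\chi\psi^T)\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
at $x=0$, with $\psi,\chi\neq0$. This identity persists when $\psi,\chi$ are continued as solutions of $\psi_x=\hat U\psi$. Hence $|\psi||\chi|$ is bounded.

The function $g_\psi=\operatorname{Im}(\psi_1\overline{\psi_2})$ satisfies $|g_\psi|\le\frac12|\psi|^2$ and
$$g_\psi'=\tfrac12m\operatorname{Im}\lambda\,|\psi|^2\ge c\operatorname{Im}\lambda\,|g_\psi| .$$
If $g_\psi(0)$ and $g_\chi(0)$ were both nonnegative, both solutions would grow exponentially at $+\infty$. If both were nonpositive, both would grow at $-\infty$. So they have opposite signs.

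Thus $\psi_1/\psi_2$ and $\chi_1/\chi_2$ lie in opposite half-planes. These ratios are $(A\pm\sqrt R)/(\lambda F)$. It follows that $\sqrt{R(\lambda^2)}/(\lambda F(\lambda^2))$ is finite and non-real for $\operatorname{Im}\lambda>0$. In particular, all $E_j$ are positive.

On consecutive bands the boundary values of $\sqrt R$ are imaginary with opposite signs. Hence $F=C-B$ alternates in sign. By (4.6), $|C|<|B|$ inside the bands, so $B$ alternates too. $\square$

The symmetry $(B,C)\mapsto(-B,-C)$ replaces $u,m,\sigma$ by their negatives. We may therefore assume $\sigma_0=1$ whenever $\sigma_0$ is defined. For $1\le j\le n$ put
$$d_j=\begin{cases}\lambda_{2j}-\lambda_{2j-1}&\text{if }j\le n_0\text{ and }\sigma_j=-\sigma_{j-1},\\ \Lambda-\lambda_{2j}-\lambda_{2j-1}&\text{otherwise,}\end{cases}\qquad D=\sum_{j=1}^nd_j. \tag{4.7}$$
All $d_j$ are positive. If $E_{2n_0}=1/\epsilon$, the two expressions for $d_{n_0}$ agree.

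**Theorem 4.3.** (i) *Let $R$ and $\sigma$ be admissible. Then $\mathcal T_\sigma$ is nonempty and is a single $n$-torus. It carries a smooth real function $\beta$ with*
$$(A_n,B_n)=\pm\rho\,\big(S(\beta),Q(\beta)\big). \tag{4.8}$$
*This function has exactly $2^n$ critical points. They are nondegenerate, and the critical values are*
$$\lambda_0\pm d_1\pm\dots\pm d_n. \tag{4.9}$$

(ii) *The coefficient $A_n$ has no zero on $\mathcal T_\sigma$ if and only if $D<\lambda_0$. In that case the range of $m=B_n/A_n$ is exactly*
$$\frac{Q(\lambda_0+D)}{S(\lambda_0+D)}\le m\le\frac{Q(\lambda_0-D)}{S(\lambda_0-D)}. \tag{4.10}$$

(iii) *If $\epsilon>0$ and $R$ is not admissible, then $A_n$ has a zero on every component of $\mathcal M_R$.*

**Proof.** We first construct $\beta$. With $z=S(\lambda)^2$, put
$$Z(\lambda)=Q(\lambda)A(z)-S(\lambda)B(z).$$
Then
$$Z(\lambda)Z(-\lambda)=R-zqC^2. \tag{4.11}$$
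Using $Q^2+\epsilon S^2=1$, write $Z$ as a real binary form of degree $2n+1$ in $(Q,S)$. This is a bijection between such forms and pairs of real polynomials $A,B$ of degree at most $n$.

At $(Q,S)=(\pm\eta,-1)$ the form equals $B_n\pm\eta A_n\ne0$. So its zeros are all of the type $(Q(\zeta):S(\zeta))$. Since $Z(0)=1$,
$$Z(\lambda)=\prod_{j=0}^{2n}\frac{S(\zeta_j-\lambda)}{S(\zeta_j)},\qquad B_n+\eta A_n=\frac{\exp(\eta\sum_j\zeta_j)}{\prod_jS(\zeta_j)}. \tag{4.12}$$

Let $\epsilon>0$. For imaginary $\lambda$ we have $z\le0$, and (4.11) gives $|Z(\lambda)|^2\ge R(z)>0$. We may thus choose $0<\operatorname{Re}\zeta_j<\Lambda$. The resulting multiset depends continuously on $V$ and is invariant under complex conjugation. In particular $\prod S(\zeta_j)>0$. Put
$$\beta=\sum_j\zeta_j-n\Lambda .$$
This function is real and continuous. By (4.12) it satisfies (4.8), so it is smooth.

For $\epsilon=0$ put $\beta=A_n/B_n$. Comparing coefficients in $Z$ shows that $\beta=\sum_j\zeta_j$. In both cases (3.4) gives
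$$X(w)\beta=-C(w). \tag{4.13}$$

The critical points of $\beta$ are therefore the points with $C=0$. At such a point, the identity $S(\zeta-\lambda)S(\zeta+\lambda)=S(\zeta)^2-S(\lambda)^2$ and (4.11) show that the numbers $S(\zeta_j)^2$ are the $E_j$. Hence, after relabelling,
$$\zeta_j\equiv\kappa_j\lambda_j\pmod\Lambda,\qquad\kappa_j=\pm1,$$
with equality if $\epsilon=0$. Reality of $Z$ means that $\kappa_{2j-1}=\kappa_{2j}$ for $j>n_0$.

Conversely, each such choice of signs gives a point of $\mathcal M_R$ with $C=0$. Different choices give different points, except that $\kappa_{2n_0}$ plays no role when $E_{2n_0}=1/\epsilon$.

We compute the sign vector of such a point. Let $0<\lambda<\Lambda/2$, with $z$ inside $\Sigma_j$. The $l$th real factor in (4.12) is negative exactly when $l\le2j$ and $\kappa_l=1$. So $Z(\lambda)$ has the sign $-\kappa_0\cdots\kappa_{2j}$. Since $R<0$ there, $Z(-\lambda)$ has the opposite sign. From $2SB=Z(-\lambda)-Z(\lambda)$ we get
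$$\sigma_j=\kappa_0\kappa_1\cdots\kappa_{2j}.$$
Thus $\sigma$ fixes $\kappa_0$ and the products $\kappa_{2j-1}\kappa_{2j}$ for $j\le n_0$, and leaves one free sign for each $j=1,\dots,n$. There are exactly $2^n$ critical points in $\mathcal T_\sigma$. Adding the $\zeta_j$ in pairs gives the values (4.9).

By (4.13) and (3.2), the Hessian of $\beta$ in the coordinates $\underline s$ is, up to sign, the Bezout matrix of $A$ and $B$. At a critical point these polynomials are coprime, and one has degree $n$. So the Hessian is nonsingular.

By Lemmas 3.2 and 4.2, each component of $\mathcal T_\sigma$ is an $n$-torus. By the Morse inequalities [14, §5], each contains at least $2^n$ critical points. Hence there is only one component, which proves (i).

The range of $\beta$ is now $[\lambda_0-D,\lambda_0+D]$. If $D\ge\lambda_0$, it contains $0$, so $A_n$ vanishes somewhere. If $D<\lambda_0$, then $0<\beta<2\lambda_0\le\Lambda$, so $A_n\ne0$. As $m=Q(\beta)/S(\beta)$ is decreasing in $\beta$, we obtain (ii).

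For (iii), suppose that $A_n\neq0$ on a component. By (3.4),
$$X(w)m=(\epsilon+m^2)C(w). \tag{4.14}$$
At a maximum of $m$ we have $C=0$, so $R=qA^2-zB^2$. This is nonnegative for $z<0$ and nonpositive for $z>1/\epsilon$. So $R$ has no simple zero in either interval, and it is admissible. $\square$

## 5 The time-dependent MCH formalism

Let $\underline e_1,\dots,\underline e_n$ be the standard basis of $\mathbb R^n$, and let $\underline\gamma=(\gamma_1,\dots,\gamma_n)$. Put
$$\underline s=\xi\,\underline e_n+t\,\underline\gamma,\qquad x=\hat x(\underline s)-\gamma_0t. \tag{5.1}$$

**Lemma 5.1.** *Let $V^0$ lie in a compact component of $\mathcal M_R$, and let $\mathcal O$ be the closure of $\{V(\xi\underline e_n+t\underline\gamma):\xi,t\in\mathbb R\}$. A bounded algebro-geometric solution with $V(0,0)=V^0$ exists if and only if $A_n$ has no zero on $\mathcal O$. It is then given by (5.1), and $u=B_0$ solves (2.3).*

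**Proof.** We have $\tilde A_r=\sum_{k\ge0}\gamma_kA_k$, $\tilde C_{r-1}=\sum_{k\ge1}\gamma_kC_{k-1}$ and $\widetilde V_r=\frac12\sum_{k\ge1}\gamma_k(z^{-k}V)_-+\tilde A_rU$. The terms with $k>n$ commute with $V$. By (3.3), the system (2.7) is therefore equivalent to $m=B_n/A_n$ together with
$$-A_nV_x=X_nV,\qquad V_t-\tilde A_rV_x=\sum_{k=1}^n\gamma_kX_kV. \tag{5.2}$$

In (5.1) we have $x_\xi=-A_n$ and $x_t=-\tilde A_r$. If $A_n$ has no zero on $\mathcal O$, then $(\xi,t)\mapsto(x,t)$ is a diffeomorphism of $\mathbb R^2$, and (5.2) holds. By (4.14),
$$m_t=(\epsilon+m^2)\tilde C_{r-1}+\tilde A_rm_x .$$
This is (2.3), since $\tilde A_{r,x}=m\tilde C_{r-1}$.

Conversely, let a bounded solution be given. The fields $-A_n\partial_x$ and $\partial_t-\tilde A_r\partial_x$ are bounded, hence complete. Start at $(0,0)$, follow the second for time $t$, and then the first for time $\xi$. By (5.2) and (3.5), this produces (5.1). By (2.6), $|A_n|$ is bounded below along the orbit, and so on $\mathcal O$. $\square$

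It remains to decide when $\mathcal O$ is the whole torus. If $\underline s\in\Gamma$, the divisor $\mathcal D$ returns to itself. By (4.1), $s_k=\oint_{\mathfrak c}z^{k-1}dz/y$ for some cycle $\mathfrak c$. Hence there are cycles $\mathfrak c_1,\dots,\mathfrak c_n$ such that
$$\Gamma=\Pi\,\mathbb Z^n,\qquad\Pi_{kl}=\oint_{\mathfrak c_l}\frac{z^{k-1}dz}{y},\qquad\det\Pi\ne0 .$$
For a vector $\underline\ell\neq0$, define the polynomial $h=\sum_{k=1}^nh_kz^{k-1}$ by
$$\oint_{\mathfrak c_l}\frac{h\,dz}{y}=\ell_l,\qquad l=1,\dots,n. \tag{5.3}$$
The nontrivial characters of the torus are the functions $\exp(2\pi i\sum h_ks_k)$ with $\underline\ell\in\mathbb Z^n\setminus\{0\}$.

Keep $\underline\ell$ and the cycles fixed. Then $h$ is locally a holomorphic function of $E=(E_0,\dots,E_{2n})$. A dot denotes the derivative in a direction $\dot E$.

**Lemma 5.2.** *Suppose that $h_n=0$. Let $N$ be a polynomial of degree at most $n$, with coefficient $N_n$ of $z^n$, such that $h(E_j)\dot E_j=-N(E_j)$ for all $j$. Then*
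$$\dot h_n=-\tfrac12N_n,\qquad\dot h_1=N'(0)+\tfrac12N(0)\sum_jE_j^{-1}. \tag{5.4}$$

**Proof.** The derivative of $h\,dz/y$ in the direction $\dot E$, minus $d(N/y)$, equals $f\,dz/y$, where
$$f=\dot h+\frac h2\sum_j\dot E_j\Big(\frac1{z-E_j}+\frac1{E_j}\Big)-N'+\frac N2\sum_j\frac1{z-E_j}.$$
The poles cancel, so $f$ is a polynomial of degree less than $n$. By (5.3), $f\,dz/y$ has zero periods on all $\mathfrak c_l$. Hence $f=0$. Its coefficient of $z^{n-1}$ and its value at $0$ give (5.4). $\square$

Let $\mathcal E_1$ be the set of $R$ for which the orbits of $X_n$ fail to be dense in some compact component of $\mathcal M_R$. Define $\mathcal E_2$ in the same way, using the joint orbits of $X_1$ and $X_n$.

The polynomials in Hypothesis 2.1 form an open subset of $\mathbb R^{2n+1}$. For $\epsilon>0$, those with $R(1/\epsilon)=0$ form a subfamily of dimension $2n$.

**Lemma 5.3.** *For $i=1,2$, the set $\mathcal E_i$ lies in a countable union of real-analytic submanifolds of codimension $i$. The same holds inside the subfamily $R(1/\epsilon)=0$. If $n\le2$, then $\mathcal E_2$ is empty.*

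**Proof.** By Kronecker's theorem, $R\in\mathcal E_1$ means that $h_n=0$ for some integer vector $\underline\ell\neq0$. Likewise $R\in\mathcal E_2$ means that $h_1=h_n=0$ for some such vector, which is impossible if $n\le2$.

Let $N_*$ be the monic polynomial whose simple zeros are the $E_j$ with $h(E_j)=0$. In the subfamily we include $1/\epsilon$ among its zeros as well. Every multiple $N$ of $N_*$ of degree at most $n$ arises in Lemma 5.2 from a complex direction $\dot E$ tangent to the family in question.

If $h_n=0$, then $\deg N_*\le n-1$, and $N=z^{n-\deg N_*}N_*$ gives $\dot h_n\ne0$.

If $h_1=h_n=0$, then $h$ has at most $n-3$ nonzero roots, so $\deg N_*\le n-2$. The same $N$ now gives $(\dot h_n,\dot h_1)=(-\frac12,0)$, while $N=zN_*$ gives $(0,N_*(0))\ne0$.

So the equations $h_n=0$ and $h_1=h_n=0$ have complex ranks one and two at their solutions. The coefficients of $R$ are local holomorphic coordinates. On real coefficients, the real and imaginary parts of the equations have at least the same ranks. Locally there are only countably many choices of cycles and of $\underline\ell$, which completes the proof. $\square$

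## 6 Time-dependent algebro-geometric solutions

**Theorem 6.1.** *Let $\epsilon\ge0$, and assume Hypothesis 2.1.*

(i) *Let $R$ and $\sigma$ be admissible, and let $D<\lambda_0$. Take any point of $\mathcal T_\sigma$, any $r$, and any integration constants. Then (4.2), (4.3) and (5.1) define a bounded real-analytic solution of the $r$th MCH equation on $\mathbb R^2$. It is quasi-periodic in $(x,t)$ and satisfies (4.10).*

(ii) *Let $R\notin\mathcal E_1$. Up to the sign of $u$, every bounded algebro-geometric solution of every flow with this curve is one of the solutions in* (i). *The bounds in (4.10) are the infimum and supremum of $m(\cdot,t)$ for each $t$.*

(iii) *For equation (1.1), the first conclusion of* (ii) *holds whenever $R\notin\mathcal E_2$, and in particular for every curve of genus one or two. The bounds in (4.10) are then the infimum and supremum of $m$ on $\mathbb R^2$.*

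**Proof.** Theorems 4.1 and 4.3 and Lemma 5.1 give all of (i) except quasi-periodicity. Write $\hat x=\underline v\cdot\underline s+f(\underline s)$ with $f$ periodic under $\Gamma$. Here $v_n$ is the mean of $-A_n$, so it is nonzero. The map
$$\Psi(\underline s)=\underline s+f(\underline s)\,\underline e_n/v_n$$
induces a diffeomorphism of the torus, because $\partial_{s_n}\Psi_n=-A_n/v_n>0$. Along (5.1),
$$\Psi(\underline s)=t\underline\gamma+v_n^{-1}\big(x+(\gamma_0-\underline v\cdot\underline\gamma)t\big)\underline e_n .$$
This is linear in $(x,t)$, so the solution is quasi-periodic.

For (ii) and (iii), a bounded solution lies in a compact component, by Lemma 3.2 if $\epsilon>0$ and by Lemma 4.2 if $\epsilon=0$. In the latter case $R$ and $\sigma$ are admissible.

Under the stated hypotheses, $\mathcal O$ is the whole component. For (iii) we use here that $\underline\gamma=\underline e_1$. By Lemma 5.1, $A_n$ has no zero on the component. Theorem 4.3 now shows that $R$ is admissible and $D<\lambda_0$. The statements about the infimum and supremum follow from the density of the orbits. $\square$

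The exceptional set in (iii) is needed.

**Theorem 6.2.** *For every $\epsilon\ge0$ and every $n\ge3$, there is an admissible torus $\mathcal T_\sigma$ of genus $n$ with $D>\lambda_0$ that carries bounded real-analytic solutions of (1.1) on $\mathbb R^2$. Other points of the same torus generate no bounded solution. Thus no condition on the curve and the sign vector alone decides boundedness in all cases.*

**Proof.** Take real zeros $0<E_0<\dots<E_{2n}<1/\epsilon$ and alternating signs. Put
$$\Delta=\lambda_0-D=\lambda_0-\sum_{j=1}^n(\lambda_{2j}-\lambda_{2j-1}).$$
Let $E_0$ be small, keep the other zeros in a fixed compact subinterval of $(0,1/\epsilon)$, and choose the gaps so that $\Delta=0$.

Near such a point the tori $\mathcal T_\sigma$ form a locally trivial family, by the submersion property in Lemma 3.2. Their lattices vary continuously [1, §§49–50]. So the cycles $\mathfrak c_l$ can be kept fixed, and $\Pi$ is real.

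Let $\underline\ell^0\in\mathbb R^n$ be the period vector of $h=z$. Since $n\ge3$, this polynomial has $h_1=h_n=0$. By Lemma 5.2, the real directions given by $N=z$ and $N=z^n$ change $(h_1,h_n)$ independently.

The direction given by $N=1-\frac z2\sum_lE_l^{-1}$ has $\dot h_1=\dot h_n=0$ and
$$\dot E_j=-\frac1{E_j}+\frac12\sum_l\frac1{E_l}.$$
Hence $\dot E_0=-1/(2E_0)+O(1)$, and $\dot E_j=O(1/E_0)$ for $j\ge1$. Since $d\lambda_j/dE_j=\frac12\big(E_j(1-\epsilon E_j)\big)^{-1/2}$,
$$\dot\Delta=-\tfrac14E_0^{-3/2}+O(E_0^{-1}).$$
Fix $E_0$ so small that this is nonzero. Then the map $E\mapsto(h_1,h_n,\Delta)$ has rank three.

Choose a rational vector $\underline\ell\neq0$ close to $\underline\ell^0$. The implicit function theorem gives a continuous curve $E(\delta)$, for small $\delta\ge0$, along which
$$h_1=h_n=0,\qquad\Delta=-\delta .$$
After multiplying $\underline\ell$ by an integer, we may assume $\underline\ell\in\mathbb Z^n$.

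On each torus, put the origin $\underline s=0$ at the minimum of $\beta$. By the proof of Theorem 4.3, this point is unique and depends continuously on $E$. Define
$$Y_\delta=\Big\{V(\underline s):\ \exp\Big(2\pi i\sum_kh_ks_k\Big)=-1\Big\}.$$
This set is nonempty, compact and invariant under $X_1$ and $X_n$, and it does not contain the origin. In the coordinates $\Pi^{-1}\underline s\in\mathbb R^n/\mathbb Z^n$ it does not depend on $\delta$.

For $\delta=0$ we have $0\le\beta\le2\lambda_0<\Lambda$, and $\beta$ vanishes only at the origin. So $0<\beta<\Lambda$ on $Y_0$. By compactness, the same holds on $Y_\delta$ for small $\delta>0$.

By Lemma 5.1, every point of $Y_\delta$ generates a bounded solution of (1.1), although $D=\lambda_0+\delta$. The same torus contains points with $\beta=0$. There $A_n=0$, so these points generate no bounded solution. $\square$

**Example 6.3.** Let $n=1$, $\epsilon=1$, $E_0=1$ and $E_2=\overline{E_1}\notin\mathbb R$. There is one torus, with $\lambda_0=\pi/2$ and $D=\pi-2\operatorname{Re}\lambda_1$. Condition (1.2) says that $\operatorname{Re}\lambda_1>\pi/4$, which is equivalent to $\operatorname{Re}E_1>\frac12$. The solution is then a smooth periodic wave whose momentum changes sign and fills the interval $[-\tan D,\tan D]$.

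This threshold can be checked directly. Here $A=1+A_1z$, $B=u(1-z)$ and $C=u_x$, and (2.5) becomes
$$A_1^2+u^2=|E_1|^{-2},\qquad2A_1+u_x^2-u^2=-2|E_1|^{-2}\operatorname{Re}E_1 .$$
These equations have a real solution with $A_1=0$ exactly when $\operatorname{Re}E_1\le\frac12$.
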